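\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\PG}{\Pi_{\mathcal G}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp Conditions for the Stability and Spectral Convergence of the Stochastic Galerkin Approximation to the Boltzmann Equation with Multiple Scales and Random Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic Galerkin approximation of the cutoff Boltzmann equation near equilibrium, uniformly in the Knudsen number, the number of modes and time. The known uniform estimates require a kernel that is affine in the random variable and dominated by its constant part, together with a growth condition on the orthonormal polynomials $\psi_k$. First, we remove these restrictions on the kernel and prove that the method is stable in the energy with weights $k^q$ if and only if $\sup_z\sum_k k^{-2q}\psi_k(z)^2<\infty$. The error is then within a constant factor of the best approximation error. For analytic inputs we obtain geometric convergence for every density that is positive almost everywhere on a compact interval. Then we show that the theory cannot be extended to Gaussian inputs: for Maxwell molecules and an explicit, smooth, arbitrarily small perturbation, the Hermite chaos approximation diverges exponentially in the number of modes at every positive time.
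\end{abstract}

\section{Introduction}

We are concerned with the Boltzmann equation
\begin{equation}\label{model}
\partial_t f+\frac1{\epsilon^\alpha}v\cdot\nabla_xf=\frac1{\epsilon^{1+\alpha}}\mathcal Q(f,f),\qquad f(0)=f_{in},\qquad x\in\mathbb T^d,\ v\in\R^d,\ d\ge2,
\end{equation}
whose collision kernel and initial datum depend on a random vector $z\in\R^n$ with law $\pi$. The Knudsen number $\epsilon$ ranges over $(0,1]$. The values $\alpha=1$ and $\alpha=0$ give the incompressible Navier--Stokes and the acoustic scalings.

The stochastic Galerkin method based on generalized polynomial chaos (gPC-SG) projects \eqref{model} onto the polynomials in $z$ of degree less than $K$; see \cite{HJ}. One wants stability and error bounds that do not deteriorate as $K\to\infty$, $\epsilon\to0$ or $t\to\infty$. For linear transport such a theory was given in \cite{JLM}. To handle quadratic nonlinearities when $n=1$, Shu and Jin \cite{SJ} introduced the following energy of the gPC coefficients $h_k$, and a condition on the orthonormal polynomials:
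\begin{equation}\label{basis}
E^K=\sum_{k=1}^K\|k^qh_k\|_{H^s_{x,v}}^2,\qquad\qquad \|\psi_k\|_{L^\infty}\le Ck^p .
\end{equation}

Liu and Jin \cite{LJ} combined \eqref{basis} with the hypocoercivity theory of \cite{MN,Br}. They obtained exponential decay of $E^K$ and spectral accuracy for \eqref{model} when $q>p+2$ and the angular kernel is $b_0+b_1z$, with $|z|\le C_z$ and $b_1=O(\epsilon)$. They asked whether such an analysis is possible for polynomials violating \eqref{basis}, and for unbounded $z$. Daus, Jin and Liu \cite{DJL} allowed $b_1=O(1)$, provided that $b_0$ exceeds $(2^q+2)C_z|b_1|$ by a nondegenerate kernel. For the uniform law this limits the relative fluctuation of the kernel to less than $14\%$. The whole-space theory of Jin, Shao and Wang \cite{JSW} also assumes an affine kernel and the growth condition in \eqref{basis}. Liu and Qi \cite{LQ} treat a spatially homogeneous problem with truncated velocities on bounded time intervals.

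In this paper we prove the following. All positive results are uniform in $\epsilon$ and $t$, and hold for both scalings and any $n$.
\begin{itemize}
\item The gPC-SG system is stable in the energy $E^K$, uniformly in $K$, \emph{if and only if} $\Theta_q=\sup_z\sum_kk^{-2q}\psi_k(z)^2$ is finite (Theorems \ref{stab} and \ref{nec}). The kernel may depend nonlinearly on $z$, with fluctuations of any size. The total mass, momentum and energy may be random. For the uniform law the exact range is $q>1$, compared with $q>5/2$ in \cite{LJ,DJL}.
\item In that case the error is quasi-optimal for every $K$ (Theorem \ref{quasi}).
\item For large $K$ the $z$-derivatives of the data need not be small. For analytic inputs the convergence is geometric, even for many laws violating \eqref{basis} (Theorem \ref{large}).
\item For Gaussian $z$ the method diverges, even for data that satisfy all the smallness assumptions of \cite{LJ} (Theorem \ref{gauss}).
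\end{itemize}

We regard the gPC-SG system as one Boltzmann equation with values in a Hilbert space of functions of $z$. When $\Theta_q<\infty$ this space is an algebra, which controls the nonlinear term. For the linear term we use the symmetrization of \cite{DJL}, but we replace $k^q$ by the equivalent weight $(1+(k/a)^{2q})^{1/2}$ with $a$ large. This weight almost commutes with multiplication by the kernel, so no diagonal dominance is needed.

Several tools are borrowed. The hypocoercivity estimate follows \cite{Guo,MN,Br}, with a compensating functional of Kawashima's type \cite{Ka}; we include its proof because we need it for nonsymmetric operator-valued kernels. Theorem \ref{large} uses holomorphic dependence on parameters, as in \cite{CCS}, and a contraction around the exact solution, in the spirit of \cite{BRR}. The counterexample uses the closed moment equations of Maxwell molecules \cite{IT}. It is related to the failure of Hermite series to converge in $L^p$ for $p\neq2$ \cite{Po}, and differs from the limitations of polynomial chaos in \cite{BM}, which come from intermittent instabilities of the underlying system.

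Section \ref{frame} sets up the framework and states the vector-valued estimates, which are proved in section \ref{proofs}. Section \ref{gpc} contains the stability and convergence theorems, and section \ref{sharp} the converse and the counterexample. Section \ref{concl} lists what remains open.

\section{General Framework and Vector-Valued Hypocoercivity}\label{frame}

\subsection{Perturbative Setting and Small Scalings}

The collision operator is $\mathcal Q(f,f)=\int B(y,z)(f_*'f'-f_*f)\,dv_*d\sigma$, with $\sigma\in\mathbb S^{d-1}$ and
\[
v',\,v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,\qquad y=(|v-v_*|,\cos\theta),\qquad\cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
Let $\cM$ be the standard Gaussian in $v$, let $M=\sqrt{\cM}$, and write $f=\cM+\epsilon Mh$. For $\alpha=1$,
\begin{equation}\label{heq}
\partial_th+\frac1\epsilon v\cdot\nabla_xh=\frac1{\epsilon^2}\cL h+\frac1\epsilon\cF(h,h),
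\end{equation}
where
\[
\cF(f,g)=\frac12\int BM_*\,(f_*'g'+f'g_*'-f_*g-fg_*)\,dv_*d\sigma,\qquad \cL g=2\cF(M,g).
\]
If $h(t)$ solves \eqref{heq}, then $h(\epsilon t)$ solves the equation with $\alpha=0$. The same is true of the Galerkin systems. We therefore take $\alpha=1$ throughout; \emph{in the acoustic scaling every factor $e^{-\tau t}$ below becomes $e^{-\epsilon\tau t}$}.

Let $\Pi$ be the orthogonal projection in $L^2_v$ onto $N=\operatorname{span}\{M,v_1M,\dots,v_dM,|v|^2M\}$. Put $g^\perp=g-\Pi g$, and let $\PG g$ be the $x$-average of $\Pi g$. With $[g]=(g/M)'+(g/M)'_*-g/M-(g/M)_*$, the collisional symmetries give
\begin{equation}\label{sym}
\Pi\cF(f,g)=0,\qquad \langle\cL f,g\rangle_{L^2_v}=-\frac14\int B\cM\cM_*\,[f]\,[g]\,dv\,dv_*d\sigma,\qquad [g]=[g^\perp].
\end{equation}

\subsection{Assumptions and Norms}

Fix $\gamma\in[0,1]$ and an integer $s>d/2$. Set $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\omega(y)=\langle v-v_*\rangle^\gamma$. We write $\|g\|$, $\|g\|_\Lambda$ and $\|g\|_{\Lambda'}$ for the $L^2$ norms of $g$, $\langle v\rangle^{\gamma/2}g$ and $\langle v\rangle^{-\gamma/2}g$, taken in $v$ or in $(x,v)$ according to context. We always assume that $B$ is measurable and that, for all $z\in\supp\pi$:

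\medskip\noindent\textbf{B1.} $0\le B(y,z)\le C_B\,\omega(y)$.

\noindent\textbf{B2.} $\langle\cL g,g\rangle_{L^2_v}\le-\lambda\|g^\perp\|_\Lambda^2$, with $\lambda>0$ independent of $z$.

\medskip
Condition B2 is the local coercivity also used in \cite{LJ,DJL}. It holds for $B=|v-v_*|^\gamma$ by \cite[Theorem 1.1]{Mo}. By \eqref{sym} it then holds whenever $B\ge c|v-v_*|^\gamma$ with $c>0$.

Let $H$ be a real separable Hilbert space, and let $\partial_l^j=\partial_v^j\partial_x^l$. For $H$-valued $g(x,v)$ define
\[
\|g\|_X^2=\sum_{|j|+|l|\le s}\|\partial_l^jg\|^2,\qquad
\|g\|_Y^2=\sum_{|j|+|l|\le s}\|\partial_l^jg\|_\Lambda^2,\qquad
\|g\|_{Y'}^2=\sum_{|j|+|l|\le s}\|\partial_l^jg\|_{\Lambda'}^2 .
\]
Thus $X=H^s_{x,v}$. A \emph{solution} always means a distributional solution in $C_tX\cap L^2_{t,loc}Y$. With the dissipation $D(g)=\|g\|_Y^2+\epsilon^{-2}\|g^\perp\|_Y^2$, put, for $\mu\ge0$,
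\[
\|g\|_{\cE^\mu}^2=\sup_{t\ge0}e^{2\mu t}\Big(\|g(t)\|_X^2+\int_t^{t+1}D(g)\Big),\qquad
\|S\|_{\cS^\mu}^2=\sup_{t\ge0}e^{2\mu t}\int_t^{t+1}\|S\|_{Y'}^2 .
\]
The Banach space $\cE^\mu$ consists of the functions in $C_tX\cap L^2_{t,loc}Y$ with finite norm.

\subsection{Estimates for Vector-Valued Equations}

Let $H_1,H_2,H$ be as above. Given a measurable family of bilinear maps $\beta(y):H_1\times H_2\to H$ and a Schwartz function $\varphi(v)$, set
\[
\cF_\beta^\varphi(f,g)=\frac12\int\varphi_*\big(\beta(f_*',g')+\beta(f',g_*')-\beta(f_*,g)-\beta(f,g_*)\big)\,dv_*d\sigma,\qquad\cF_\beta=\cF_\beta^M .
\]

\begin{lemma}\label{bil}
If $\|\beta(y)\|\le C_1\omega(y)$, then, with $C$ depending only on $d,s,\varphi$,
\begin{align}
\|\cF^\varphi_\beta(f,g)\|_{\Lambda'}&\le CC_1\big(\|f\|\,\|g\|_\Lambda+\|f\|_\Lambda\|g\|\big)\qquad\text{(norms in $v$)},\label{b1}\\
\|\cF^\varphi_\beta(f,g)\|_{Y'}&\le CC_1\big(\|f\|_X\|g\|_Y+\|f\|_Y\|g\|_X\big).\label{b2}
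\end{align}
In particular $\|\cF_\beta(f,g)\|_{\cS^\mu}\le CC_1\|f\|_{\cE^0}\|g\|_{\cE^\mu}$.
\end{lemma}

Next let $\mathbb B(y)$ be a measurable family of operators on $H$, not necessarily symmetric. Define $\mathbb L$ as $\cL$, with $\mathbb B$ in place of $B$. Identities \eqref{sym} persist, with $B[f][g]$ replaced by $(\mathbb B[f],[g])_H$. Hence $\Pi\mathbb L=\mathbb L\Pi=0$, and $\|\mathbb Lg\|_{Y'}\le C\|g^\perp\|_Y$ by \eqref{b2}. Assume that
\begin{equation}\label{gap}
\|\mathbb B(y)\|\le C_1\omega(y),\qquad\langle\mathbb Lg,g\rangle_{L^2_v(H)}\le-\lambda_1\|g^\perp\|_\Lambda^2,
\end{equation}
and consider
\begin{equation}\label{lin}
\partial_tg+\frac1\epsilon v\cdot\nabla_xg=\frac1{\epsilon^2}\mathbb Lg+\frac1\epsilon S,\qquad g(0)=g_{in},\qquad\Pi S=0 .
\end{equation}
In the next two propositions the positive constants depend only on $d,s,\gamma,C_1,\lambda_1$. They do not depend on $H$ or on $\epsilon\in(0,1]$, and $\tau$ may always be decreased.

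\begin{proposition}\label{linp}
For $g_{in}\in X$ and $S\in L^2_{loc}Y'$, problem \eqref{lin} has a unique solution, and $\PG g$ is constant in time. There is a quadratic form $\Phi\simeq\|\cdot\|_X^2$ such that, if $\PG g_{in}=0$,
\begin{equation}\label{lyap}
\frac d{dt}\Phi(g)+4\tau\Phi(g)+cD(g)\le C\|S\|_{Y'}^2 .
\end{equation}
Moreover,
\begin{equation}\label{linest}
\|g\|_{\cE^\mu}\le C\big(\|g_{in}\|_X+\|S\|_{\cS^\mu}\big)
\end{equation}
holds with $\mu=0$, and also with $\mu=\tau$ if $\PG g_{in}=0$.
\end{proposition}

\begin{proposition}\label{nonl}
Let $\beta(y):H\times H\to H$ be symmetric, with $\|\beta(y)\|\le C_1\omega(y)$. There is $\eta>0$ such that, for $\|g_{in}\|_X\le\eta$, problem \eqref{lin} with $S=\cF_\beta(g,g)$ has a unique global solution. Two such solutions satisfy $\|g-\tilde g\|_{\cE^\mu}\le C\|g_{in}-\tilde g_{in}\|_X$ with $\mu=0$, and also with $\mu=\tau$ if $\PG(g_{in}-\tilde g_{in})=0$.
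\end{proposition}

\section{Proof of Lemma \ref{bil} and Propositions \ref{linp} and \ref{nonl}}\label{proofs}

\begin{proof}[Proof of Lemma \ref{bil}]
We have $\int\omega\varphi_*^2\,dv_*d\sigma\le C\langle v\rangle^\gamma$. By the Cauchy--Schwarz inequality,
\[
\langle v\rangle^{-\gamma}|\cF_\beta^\varphi(f,g)|^2\le CC_1^2\int\omega\,\big(|f_*'|^2|g'|^2+|f'|^2|g_*'|^2+|f_*|^2|g|^2+|f|^2|g_*|^2\big)\,dv_*d\sigma .
\]
Integrate in $v$, pass from post- to precollisional variables, and use $\omega\le C(\langle v\rangle^\gamma+\langle v_*\rangle^\gamma)$. This gives \eqref{b1}.

Taking $v-v_*$ as the integration variable shows that
\begin{equation}\label{leib}
\partial_{v_i}\cF^\varphi_\beta(f,g)=\cF^{\partial_{v_i}\varphi}_\beta(f,g)+\cF^\varphi_\beta(\partial_{v_i}f,g)+\cF^\varphi_\beta(f,\partial_{v_i}g).
\end{equation}
For Hilbert-valued functions of $x$, the Sobolev and H\"older inequalities give $\||F||G|\|_{L^2_x}\le C\|F\|_{H^{s_1}_x}\|G\|_{H^{s_2}_x}$ when $s_1,s_2\ge0$ and $s_1+s_2>d/2$. Together with \eqref{b1} and Leibniz' rule, this proves \eqref{b2}.
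\end{proof}

\begin{proof}[Proof of Proposition \ref{linp}]
\emph{Existence.} The free transport group is isometric for $\|\cdot\|$, $\|\cdot\|_\Lambda$ and $\|\cdot\|_{\Lambda'}$. Conjugating with it removes the transport term. It turns $-\mathbb L$ into a time-dependent operator that is bounded from $\Lambda$ to $\Lambda'$, and coercive after adding a constant. Lions' theorem \cite[Chapter 3]{LM} gives a unique solution in $C_tL^2\cap L^2_{loc}\Lambda$, which satisfies the energy identity. The same holds for the derivatives of order at most $s$, by difference quotients, first in $x$ and then inductively in $v$. Indeed, a $v$-derivative creates only an $x$-derivative from the transport term and the lower-order terms of \eqref{leib}. This justifies the computations below.

Applying $\PG$ to \eqref{lin} shows that $\PG g$ is constant. It is a stationary solution of the homogeneous equation, so we subtract it and assume $\PG g=0$. Put
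\[
\|g\|_s^2=\sum_{|l|\le s}\|\partial_x^lg\|^2,\qquad G_m=\sum_{|j|=m,\,|l|\le s-m}\|\partial_l^jg^\perp\|^2,\qquad D_m=\sum_{|j|=m,\,|l|\le s-m}\|\partial_l^jg^\perp\|_\Lambda^2 .
\]

\emph{Step 1: spatial derivatives.} By \eqref{gap}, $\Pi S=0$ and Young's inequality,
\begin{equation}\label{s1}
\frac d{dt}\|g\|_s^2+\frac{\lambda_1}{\epsilon^2}D_0\le C\|S\|_{Y'}^2 .
\end{equation}

\emph{Step 2: the fluid part.} Let $\hat g$ be the Fourier coefficient of $g$ at a frequency $\xi\neq0$. Let $T$ be multiplication by $v\cdot\xi/|\xi|$, and let $A=(\mathbb I-\Pi)T\Pi$. If $(c_0+b\cdot v+c_1|v|^2)TM\in N$, then $c_1=0$ and, since $d\ge2$, also $b=0$. So the kernel of $A$ on $N$ is spanned by $M$. With $\varrho=\int\hat gM\,dv$ we get
\begin{equation}\label{ker}
\|\hat g-\varrho M\|\le C\big(\|A\hat g\|+\|\hat g^\perp\|\big),
\end{equation}
where $C$ is independent of $\xi$ by rotation invariance. Let $p=\int\hat g\,TM\,dv$. Equation \eqref{lin} gives
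\begin{gather*}
\epsilon\partial_t\Pi\hat g=-i|\xi|\Pi T\hat g,\qquad
\epsilon\partial_t\hat g^\perp=-i|\xi|\big(A\hat g+(\mathbb I-\Pi)T\hat g^\perp\big)+\epsilon^{-1}\mathbb L\hat g^\perp+\hat S,\\
\epsilon\partial_t\varrho=-i|\xi|p,\qquad \epsilon\partial_tp=-i|\xi|\Big(\varrho+\int(\hat g-\varrho M)T^2M\,dv\Big).
\end{gather*}
Define $J_1=|\xi|^{-1}\operatorname{Re}\langle iA\hat g,\hat g^\perp\rangle$ and $J_2=|\xi|^{-1}\operatorname{Re}(i\varrho,p)_H$. The range of $A$ consists of polynomials of degree at most three times $M$, and $|p|\le\|\hat g-\varrho M\|$. Hence
\begin{align*}
\epsilon\dot J_1&\le-\|A\hat g\|^2+C\|\hat g\|\big(\epsilon^{-1}\|\hat g^\perp\|_\Lambda+\|\hat S\|_{\Lambda'}\big),\\
\epsilon\dot J_2&\le-\tfrac12|\varrho|^2+C\|\hat g-\varrho M\|^2 .
\end{align*}
By \eqref{ker}, for a small fixed $\vartheta>0$ the sum $J=J_1+\vartheta J_2$ satisfies
\[
|J|\le C\|\hat g\|^2,\qquad\epsilon\dot J\le-c\|\hat g\|^2+C\big(\epsilon^{-2}\|\hat g^\perp\|_\Lambda^2+\|\hat S\|_{\Lambda'}^2\big).
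\]
At $\xi=0$ we have $\hat g=\hat g^\perp$. Let $\Phi_0=\|g\|_s^2+\vartheta_0\epsilon\sum_{\xi\ne0}\sum_{|l|\le s}|\xi^l|^2J(\xi)$, with $\vartheta_0>0$ small. Then $\Phi_0\simeq\|g\|_s^2$, and by \eqref{s1}
\begin{equation}\label{s2}
\dot\Phi_0+c\big(\|g\|_s^2+\epsilon^{-2}D_0\big)\le C\|S\|_{Y'}^2 .
\end{equation}

\emph{Step 3: velocity derivatives.} The microscopic part solves
\[
\partial_tg^\perp+\frac1\epsilon v\cdot\nabla_xg^\perp=\frac1{\epsilon^2}\mathbb Lg^\perp+\frac1\epsilon(S+U),\qquad U=\Pi(v\cdot\nabla_xg)-v\cdot\nabla_x\Pi g .
\]
Let $|j|=m\ge1$ and $|l|\le s-m$. Then $\|\partial_l^jU\|\le C\|g\|_s$, and $\|[\partial_l^j,v\cdot\nabla_x]g^\perp\|^2\le CD_{m-1}$. By \eqref{leib} and \eqref{b1}, $\|[\partial_l^j,\mathbb L]g^\perp\|_{\Lambda'}^2\le C\sum_{m'<m}D_{m'}$. Integration by parts in $v$ gives $\|\Pi\partial_l^jg^\perp\|_\Lambda^2\le CD_0$. So \eqref{gap} and Young's inequality yield
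\[
\dot G_m+\frac c{\epsilon^2}D_m\le C\Big(\frac1{\epsilon^2}\sum_{m'<m}D_{m'}+\|g\|_s^2+\|S\|_{Y'}^2\Big).
\]
Set $\Phi=\Phi_0+\sum_{m=1}^s\vartheta_mG_m$ with $1\gg\vartheta_1\gg\dots\gg\vartheta_s>0$. Since $\|\Pi g\|_Y\le C\|g\|_s$, we have $\Phi\simeq\|g\|_X^2$ and $\Phi\le CD(g)\le C(\|g\|_s^2+\epsilon^{-2}\sum_mD_m)$. With \eqref{s2} this proves \eqref{lyap}.

Finally, Gronwall's inequality gives $\Phi(g(t))\le Ce^{-2\mu t}(\|g_{in}\|_X^2+\|S\|_{\cS^\mu}^2)$ for $0\le\mu\le\tau$. Integrating \eqref{lyap} over $[t,t+1]$ then gives \eqref{linest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonl}]
Map $g$ to the solution of \eqref{lin} with source $\cF_\beta(g,g)$. By \eqref{linest} and Lemma \ref{bil}, for small $\eta$ this is a contraction on a ball of radius $C\eta$ in $\cE^0$.

The difference $w$ of two solutions solves \eqref{lin} with source $\cF_\beta(g+\tilde g,w)$. As a linear map of $w$, this source has norm $O(\eta)$ from $\cE^\mu$ to $\cS^\mu$. Hence this linear problem has a unique solution in $\cE^0$, which lies in $\cE^\tau$ if $\PG w(0)=0$, and the stated bounds follow from \eqref{linest}.

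For uniqueness, suppose that any other solution $\tilde g$ agrees with $g$ at a time $t_0$. On a short interval starting at $t_0$, the norms of $g+\tilde g$ in $L^\infty_tX$ and $L^2_tY$ are $O(\eta)$. The same estimate on that interval gives $w=0$ there.
\end{proof}

\section{Stability and Spectral Accuracy of the gPC-SG Method}\label{gpc}

\subsection{The gPC-SG System}

Let $\pi$ be a probability measure on $\R^n$ with finite moments of all orders. Let $V_K\subset L^2(\pi)$ be the space of polynomials of total degree less than $K$, and let $P_K$ be the orthogonal projection onto it. The gPC-SG solution is the $V_K$-valued solution of
\begin{equation}\label{sg}
\partial_th^K+\frac1\epsilon v\cdot\nabla_xh^K=\frac1{\epsilon^2}P_K\cL h^K+\frac1\epsilon P_K\cF(h^K,h^K),\qquad h^K(0)=P_Kh_{in}.
\end{equation}
Put $\Delta_k=P_k-P_{k-1}$, with $P_0=0$. Let $\Psi_k(z)$ be the sum of the squares of an orthonormal basis of the range of $\Delta_k$; for $n=1$, $\Psi_k=\psi_k^2$. For $q>0$ define
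\[
\|u\|_q^2=\sum_{k\ge1}k^{2q}\|\Delta_ku\|_{L^2(\pi)}^2,\qquad\Theta_q=\sup_{z\in\supp\pi}\ \sum_{k\ge1}k^{-2q}\Psi_k(z).
\]
Let $\cH^q\subset L^2(\pi)$ be the completion of the polynomials in $\|\cdot\|_q$. We write $X_q,\cE^\mu_q,\dots$ for the spaces of section \ref{frame} with $H=\cH^q$, and use the index $0$ for $H=L^2(\pi)$. Then $E^K(t):=\|h^K(t)\|_{X_q}^2$ is the energy in \eqref{basis}. We allow $K=\infty$, with $V_\infty=\cH^q$ and $P_\infty=\mathbb I$; then \eqref{sg} is \eqref{heq}, and $h^\infty=h$.

The only further assumption on the kernel is its regularity in $z$:

\medskip\noindent\textbf{B3.} The functions $\omega(y)^{-1}B(y,\cdot)$ lie in a compact subset $\mathcal K$ of $\cH^q$.

\medskip
For $B=|v-v_*|^\gamma b(\cos\theta,z)$, this holds if $b$ is a polynomial in $z$ with bounded coefficients. By Jackson's theorem it also holds if $b$ has bounded $z$-derivatives up to some order $r>q$ on a cube containing $\supp\pi$.

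\subsection{Hypocoercivity Estimate of the gPC Solution}

\begin{theorem}\label{stab}
Assume B1--B3 and $\Theta_q<\infty$. There are $\eta,\tau,C>0$, depending only on $d,s,\gamma,\lambda,q,\pi,\mathcal K$, such that the following holds for all $\epsilon\in(0,1]$ and $1\le K\le\infty$. If $\|h_{in}\|_{X_q}\le\eta$, then \eqref{sg} has a unique global solution. Two such solutions satisfy
\begin{equation}\label{lip}
\|h^K-\tilde h^K\|_{\cE^\mu_q}\le C\|h^K(0)-\tilde h^K(0)\|_{X_q}
\end{equation}
with $\mu=0$, and also with $\mu=\tau$ if $\PG(h_{in}-\tilde h_{in})=0$. In particular $E^K(t)\le CE^K(0)$, and
\[
E^K(t)\le Ce^{-2\tau t}E^K(0)\qquad\text{if }\PG h_{in}=0 .
\]
\end{theorem}

For $n=1$, the growth condition in \eqref{basis} gives $\Theta_q<\infty$ for all $q>p+\frac12$. For Legendre polynomials $\sup\psi_k^2=\psi_k(1)^2=2k-1$, so $\Theta_q<\infty$ exactly when $q>1$. For Chebyshev polynomials the range is $q>\frac12$.

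The proof rests on two lemmas. The first is a standard type of argument for approximation spaces; see \cite{DL}.

\begin{lemma}\label{alg}
The number $\Theta_q^{1/2}\in(0,\infty]$ is the best constant in the inequality $\sup_{\supp\pi}|u|\le C\|u\|_q$ for polynomials $u$. If it is finite, then $\cH^q\subset L^\infty(\pi)$ and $\|uw\|_q\le C\|u\|_q\|w\|_q$ for all $u,w\in\cH^q$.
\end{lemma}

\begin{proof}
Evaluation at $z\in\supp\pi$ has squared norm $\sum_{k\le K}k^{-2q}\Psi_k(z)$ on $(V_K,\|\cdot\|_q)$. This proves the first claim and the embedding.

By density it suffices to prove the product estimate for polynomials. Let $d_m(u)=\|u-P_mu\|_0$. Exchanging the order of summation gives
\[
\|u\|_q^2\simeq\|u\|_0^2+\sum_{m\ge1}m^{2q-1}d_m(u)^2 .
\]
Since $P_mu\,P_mw\in V_{2m-1}$ and $\|P_mu\|_q\le\|u\|_q$,
\[
d_{2m}(uw)\le d_{2m-1}(uw)\le d_m(u)\|w\|_{L^\infty}+\|P_mu\|_{L^\infty}d_m(w)\le\Theta_q^{1/2}\big(d_m(u)\|w\|_q+\|u\|_qd_m(w)\big).
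\]
Square this, multiply by $m^{2q-1}$, and sum over $m$.
\end{proof}

For $a\ge1$ put $w_k=(1+(k/a)^{2q})^{1/2}$ and $W_a=\sum_kw_k\Delta_k$. Then
\begin{equation}\label{Wn}
\|W_au\|_0^2=\|u\|_0^2+a^{-2q}\|u\|_q^2 .
\end{equation}

\begin{lemma}\label{comm}
Let $\Theta_q<\infty$, let $\mathcal K\subset\cH^q$ be compact, and let $\delta>0$. For all sufficiently large $a$,
\[
\|W_a(bu)-b\,W_au\|_0\le\delta\|W_au\|_0\qquad\text{for all }b\in\mathcal K,\ u\in\cH^q .
\]
\end{lemma}

\begin{proof}
Consider the operator $T_a(b)=W_abW_a^{-1}-b$ on $L^2(\pi)$; polynomials are dense there, since $\Theta_q<\infty$ forces $\supp\pi$ to be bounded. By Lemma \ref{alg} and \eqref{Wn}, $\|T_a(b)\|\le C\|b\|_q$ with $C$ independent of $a$.

If $b$ is a polynomial of degree $m$, then $\Delta_kb\Delta_l=0$ for $|k-l|>m$. Therefore
\[
T_a(b)=\sum_{|j|\le m}\ \sum_{l\ge1,\ l+j\ge1}\Big(\frac{w_{l+j}}{w_l}-1\Big)\Delta_{l+j}\,b\,\Delta_l .
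\]
For fixed $j$, the terms of the inner sum have mutually orthogonal domains and mutually orthogonal ranges. Hence
\[
\|T_a(b)\|\le(2m+1)\|b\|_{L^\infty}\sup_{|k-l|\le m}\Big|\frac{w_k}{w_l}-1\Big| .
\]
This tends to $0$ as $a\to\infty$, because $\log(1+t^{2q})$ is uniformly continuous on $[0,\infty)$. So the linear maps $b\mapsto T_a(b)$ are uniformly bounded and tend to zero on a dense set. They therefore tend to zero uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Choose $W=W_a$ by Lemma \ref{comm}, for a $\delta$ fixed below. Let $H=V_K$, with inner product $(u,w)_H=\langle Wu,Ww\rangle_{L^2(\pi)}$. By \eqref{Wn} its norm is equivalent to $\|\cdot\|_q$, uniformly in $K$.

System \eqref{sg} is the equation of Proposition \ref{nonl} with
\[
\mathbb B(y)u=P_K(B(y)u),\qquad\beta(y)(u,w)=P_K(B(y)uw).
\]
By Lemma \ref{alg} both have norm at most $C\omega(y)$, uniformly in $K$. It remains to check the coercivity in \eqref{gap}.

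Since $P_K$ commutes with $W$, Lemma \ref{comm} gives, for $u\in V_K$,
\[
(\mathbb Bu,u)_H=\langle W(Bu),Wu\rangle_{L^2(\pi)}\ge\int B\,(Wu)^2\,d\pi-\delta\,\omega\,\|u\|_H^2 .
\]
Take $u=[g]$ in \eqref{sym}, and note that $W[g]=[Wg]$. The pre-postcollisional change of variables gives
\[
\int\omega\,\cM\cM_*\|[g^\perp]\|_H^2\,dv\,dv_*d\sigma\le C_2\|g^\perp\|_\Lambda^2,
\]
with $C_2$ depending only on $d$. Applying B2 to $Wg$ for each $z$, we obtain
\[
\langle\mathbb Lg,g\rangle_{L^2_v(H)}\le\int\langle\cL Wg,Wg\rangle_{L^2_v}\,d\pi+C_2\delta\|g^\perp\|_\Lambda^2\le-(\lambda-C_2\delta)\|g^\perp\|_\Lambda^2 ,
\]
where the $\Lambda$-norms are $H$-valued. With $\delta=\lambda/(2C_2)$, Proposition \ref{nonl} applies and gives \eqref{lip}. The bounds on $E^K$ are the case $\tilde h^K=0$.
\end{proof}

\begin{remark}
The proof uses only that the Galerkin projection commutes with $W$. It therefore covers the span of any subset of an orthonormal basis adapted to the $\Delta_k$, such as a hyperbolic cross. Also, after decreasing $\eta$, one may apply \eqref{lip} with $\mu=\tau$ to $h^K$ and its time translates. Thus $h^K$ converges exponentially to a stationary state even when $\PG h_{in}\ne0$.
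\end{remark}

\subsection{Estimate of the gPC Error}

\begin{theorem}\label{quasi}
Under the assumptions of Theorem \ref{stab}, and after decreasing $\eta$ and $\tau$, for all $K<\infty$ and $\epsilon\in(0,1]$,
\[
\|h-P_Kh\|_{\cE^\mu_0}\le\|h-h^K\|_{\cE_0^\mu}\le C\|h-P_Kh\|_{\cE_0^\mu}\le CK^{-q}\|h_{in}\|_{X_q}.
\]
Here $\mu=0$ in general, and $\mu=\tau$ if $\PG h_{in}=0$. In the latter case $\|h(t)-h^K(t)\|_{H^s_{x,v}L^2_z}\le CK^{-q}e^{-\tau t}$.
\end{theorem}

\begin{proof}
The first inequality holds because $P_K$ is an orthogonal projection. The last follows from $\|u-P_Ku\|_0\le K^{-q}\|u\|_q$ and Theorem \ref{stab} with $K=\infty$.

For the middle one, write $h-h^K=R+e$ with $R=h-P_Kh$. Then $e(0)=0$ and
\begin{equation}\label{err}
\partial_te+\frac1\epsilon v\cdot\nabla_xe=\frac1{\epsilon^2}P_K\cL e+\frac1\epsilon P_K\Big(\frac1\epsilon\cL R^\perp+\cF(h+h^K,R+e)\Big).
\end{equation}
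By B1 and B2, Proposition \ref{linp} applies to $H=V_K$ with the $L^2(\pi)$ norm and $\mathbb B=P_KB$. The source is annihilated by $\Pi$. Since $D(R)$ contains $\epsilon^{-2}\|R^\perp\|_Y^2$, we have $\|\epsilon^{-1}\cL R^\perp\|_{\cS_0^\mu}\le C\|R\|_{\cE_0^\mu}$. Multiplication is bounded from $\cH^q\times L^2(\pi)$ to $L^2(\pi)$, so Lemma \ref{bil} gives
\[
\|e\|_{\cE_0^\mu}\le C\|R\|_{\cE_0^\mu}+C\|h+h^K\|_{\cE^0_q}\big(\|R\|_{\cE_0^\mu}+\|e\|_{\cE_0^\mu}\big).
\]
By Theorem \ref{stab}, all these norms are finite and $\|h+h^K\|_{\cE_q^0}\le C\eta$. For small $\eta$ the last term is absorbed.
\end{proof}

For large $K$, smallness of the $z$-derivatives can be dropped. Let $\mathcal B$ be the Banach space of kernels with norm $\sup_y|B(y)|/\omega(y)$, and put
\[
\kappa_K^2=\sup_{z\in\supp\pi}\sum_{k\le K}\Psi_k(z).
\]

\begin{theorem}\label{large}
There are $\eta_0,\tau>0$, depending only on $d,s,\gamma,C_B,\lambda$, with the following property. Let $I_z$ be a compact cube containing $\supp\pi$. Suppose that B1, B2, $\PG h_{in}(z)=0$ and $\|h_{in}(z)\|_X\le\eta_0$ hold for all $z\in I_z$. Suppose also that the map $z\mapsto(B,h_{in})\in\mathcal B\times X$ and the law $\pi$ satisfy one of the following:
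\begin{itemize}
\item[(a)] the map is $C^r$ on $I_z$, and $\kappa_K=O(K^\nu)$ for some $\nu<r$;
\item[(b)] the map extends holomorphically to a complex neighborhood of $I_z$, and $\kappa_K^{1/K}\to1$.
\end{itemize}
Then there are $K_0,C,c>0$, independent of $\epsilon\in(0,1]$, such that for $K\ge K_0$ system \eqref{sg} has a unique global solution, and
\[
\|h-h^K\|_{\cE_0^\tau}\le C\|h-P_Kh\|_{\cE_0^\tau}\le\begin{cases}CK^{-r}&\text{in case (a)},\\ Ce^{-cK}&\text{in case (b)}.\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: dependence on $z$.} For each $z$, Proposition \ref{nonl} with $H=\R$ gives the exact solution, with $\|h(z)\|_{\cE^\tau}\le C\eta_0$.

Fix $z_0\in I_z$. Let $\mathcal Ug_{in}+\mathcal GS$ denote the solution of \eqref{lin} for the kernel $B_0=B(\cdot,z_0)$. For a kernel $B_0+B_1$, equation \eqref{heq} reads
\[
h=\mathcal Uh_{in}+\mathcal G\big(\epsilon^{-1}\cL_{B_1}h^\perp+\cF_{B_0+B_1}(h,h)\big),
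\]
where the subscripts indicate the kernel. The right side is a polynomial in $(h,B_1,h_{in})$, with bounds in $\cE^\tau$ independent of $\epsilon$ and $z_0$. Allow complex $B_1$ and $h_{in}$, with $\|B_1\|_{\mathcal B}$ small, $\|h_{in}\|_X<2\eta_0$ and $\PG h_{in}=0$. The right side is then a uniform contraction on a ball of radius $C\eta_0$ in the complexification of $\cE^\tau$. The Picard iterates are polynomials and converge uniformly. So the solution is a bounded holomorphic function of $(B_1,h_{in})$.

By Cauchy's estimates, in case (a) the map $z\mapsto h(z)\in\cE^\tau$ is bounded in $C^r(I_z)$, uniformly in $\epsilon$. In case (b) it is holomorphic and uniformly bounded on a fixed complex neighborhood of $I_z$. The theorems of Jackson and Bernstein \cite{DL} give polynomials of degree less than $K$ within $CK^{-r}$, respectively $Ce^{-cK}$, of $h$, uniformly on $I_z$. (These approximations are given by linear operators, so they apply coordinate by coordinate and to Banach-valued functions.) Since $\|g\|_{\cE_0^\tau}\le\sup_z\|g(z)\|_{\cE^\tau}$, the quantity
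\[
\delta_K=\|R\|_{\cE_0^\tau},\qquad R=h-P_Kh,
\]
obeys the same bounds. In both cases $\kappa_K\delta_K\to0$.

\emph{Step 2: bounds that are uniform in $z$.} Let $|g|_X$ and $|g|_Y$ be the essential suprema in $z$ of $\|g(z)\|_X$ and $\|g(z)\|_Y$. Put $\|g\|_*^2=\sup_t|g|_X^2+\int_0^\infty|g|_Y^2\,dt$. Applying \eqref{b2} for each $z$ gives
\begin{equation}\label{mix}
\|\cF(f,g)\|_{Y_0'}\le C\big(|f|_X\|g\|_{Y_0}+|f|_Y\|g\|_{X_0}\big),\qquad\|\cF(f,g)\|_{\cS_0^\tau}\le C\|f\|_*\|g\|_{\cE_0^\tau}.
\end{equation}
For $V_K$-valued $g$, the Cauchy--Schwarz inequality gives $\|g\|_*\le C\kappa_K\|g\|_{\cE_0^\tau}$. Expanding $R=\sum_{j\ge0}(P_{2^{j+1}K}-P_{2^jK})h$, we find
\[
\|R\|_*\le C\sum_{j\ge0}\kappa_{2^{j+1}K}\,\delta_{2^jK}\longrightarrow0\qquad\text{as }K\to\infty,
\]
uniformly in $\epsilon$. The case $K=1$ shows that $\|h\|_*\le A_0$, with $A_0$ independent of $\epsilon$.

\emph{Step 3: linearization around $h$.} For $V_K$-valued $S$ with $\Pi S=0$, consider
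\begin{equation}\label{linh}
\partial_te+\frac1\epsilon v\cdot\nabla_xe=\frac1{\epsilon^2}P_K\cL e+\frac1\epsilon\big(2P_K\cF(h,e)+S\big),\qquad e(0)=0 .
\end{equation}
Recall that $|h|_X\le C\eta_0$, and split $[0,\infty)$ into finitely many intervals on which $\int|h|_Y^2$ is small. By \eqref{linest} and \eqref{mix}, a Neumann series solves \eqref{linh} on each of them in turn. By \eqref{lyap} and \eqref{mix},
\[
\dot\Phi+4\tau\Phi+cD(e)\le C\eta_0^2\|e\|_{Y_0}^2+C|h|_Y^2\,\Phi+C\|S\|_{Y_0'}^2 .
\]
The first term on the right is absorbed if $\eta_0$ is small. As $\int_0^\infty|h|_Y^2\le A_0^2$, Gronwall's inequality and integration over $[t,t+1]$ give $\|e\|_{\cE_0^\tau}\le C_3\|S\|_{\cS_0^\tau}$. Here $C_3$ depends on $A_0$, but not on $K$ or $\epsilon$.

\emph{Step 4: contraction.} By \eqref{err}, $h^K=P_Kh-e$ solves \eqref{sg} exactly when $e$ solves \eqref{linh} with
\[
S=S(e)=P_K\big(\epsilon^{-1}\cL R^\perp+2\cF(h,R)-\cF(R+e,R+e)\big).
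\]
The first two terms have $\cS_0^\tau$-norm at most $C_4\delta_K$. On the ball $\|e\|_{\cE_0^\tau}\le2C_3C_4\delta_K$ we have
\[
\|R+e\|_*\le\|R\|_*+C\kappa_K\delta_K=o(1)\qquad\text{as }K\to\infty .
\]
By \eqref{mix}, on this ball the third term has norm $o(1)\delta_K$ and Lipschitz constant $o(1)$. For large $K$ we thus have a contraction of the ball into itself. Its fixed point gives $h^K$ and the error bound. Since $|h^K|_X\le C\eta_0+o(1)$, uniqueness follows from \eqref{mix} as in Proposition \ref{nonl}.
\end{proof}

\begin{remark}
For the uniform law on an interval $\kappa_K=K$, so (a) applies with any $r\ge2$. If $I_z$ is an interval and $\pi$ has a density that is positive almost everywhere on it, then $\|\psi_k\|_{L^\infty(I_z)}^{1/k}\to1$ by the Erd\H{o}s--Tur\'an theorem \cite[Chapters 3 and 4]{ST}. So the condition on $\kappa_K$ in (b) holds. This includes the density proportional to $e^{-1/(1-z^2)}$ on $[-1,1]$. That density violates \eqref{basis} for every $p$: testing with $(1+z)^{K-1}$ shows that $\kappa_K\ge ce^{c\sqrt K}$.
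\end{remark}

\section{Necessity of the Condition and Divergence for Gaussian Inputs}\label{sharp}

In this section $\epsilon\in(0,1]$ is fixed. We put
\[
g_0(v)=(v_1^2-v_2^2)\,\chi(|v|)\,M(v),\qquad 0\le\chi\in C_c^\infty((0,\infty)),\quad\chi\not\equiv0 .
\]
Note that $\Pi g_0=0$. The \emph{Maxwell kernel} is the deterministic kernel $B=|\mathbb S^{d-1}|^{-1}$, which satisfies B1--B3 with $\gamma=0$. For this kernel $X=Y=Y'$, and \eqref{sg} has a unique maximal solution for any datum.

\subsection{Necessity of the Condition on the Basis}

\begin{theorem}\label{nec}
Let $q>0$. Each of the following assumptions implies $\Theta_q<\infty$.
\begin{itemize}
\item[(i)] For some kernel satisfying B1 and B2 there are $\eta,C>0$ with this property: for every finite $K$, each datum with $\|h_{in}\|_{X_q}\le\eta$ has a global gPC-SG solution, and any two such solutions satisfy \eqref{lip} with $\mu=0$.
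\item[(ii)] For the Maxwell kernel there are $\eta,C,t_0>0$ with this property: for every finite $K$ and each datum with $\|h_{in}\|_{X_q}\le\eta$ and $\PG h_{in}=0$, the gPC-SG solution exists on $[0,t_0]$ and $E^K(t_0)\le C$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{stab}, part (i) shows that for \emph{each} kernel satisfying B1--B3, uniform stability is equivalent to $\Theta_q<\infty$. Part (ii) shows that even the energy bound of \cite{LJ} requires this condition. Now $\Theta_q<\infty$ implies that $\supp\pi$ is bounded and, for $n=1$, that $\|\psi_k\|_{L^\infty}\le Ck^q$. So the growth condition in \eqref{basis}, with some $p$, is necessary for any such estimate.

\begin{proof}[Proof of (i)]
Let $u$ and $\phi$ be polynomials in $z$ with $\|uM\|_{X_q}\le\eta/2$, and take $K$ so large that $u,\phi\in V_K$. Since $\cF(M,M)=0$, the function $uM$ is a stationary solution of \eqref{sg}.

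Let $g=\phi g_0$. For small $\delta>0$, let $h_\delta$ be a global solution with datum $uM+\delta g$. By \eqref{lip}, $w_\delta=(h_\delta-uM)/\delta$ is bounded in $\cE_q^0$. Since $2\cF(uM,w)=u\cL w$, it satisfies
\[
\partial_tw_\delta+\frac1\epsilon v\cdot\nabla_xw_\delta=\frac1{\epsilon^2}\mathcal Aw_\delta+\frac\delta\epsilon P_K\cF(w_\delta,w_\delta),\qquad\mathcal A=P_K(1+\epsilon u)\cL .
\]
Average in $x$ and let $\delta\to0$ along a weakly convergent subsequence, with $K$ fixed. The last term disappears by Lemma \ref{bil}. We obtain a $V_K$-valued function $w\in L^\infty_tL^2\cap L^2_{loc}\Lambda$ with $\partial_tw=\epsilon^{-2}\mathcal Aw$ and $w(0)=g$. Here, and in the rest of this proof, $L^2$ refers to $dv\,d\pi$.

The operator $\mathcal A$ is symmetric and bounded from $\Lambda$ to $\Lambda'$. Hence $w\in C_tL^2$, and $\langle w(t+t'),w(t-t')\rangle$ does not depend on $t'\in[0,t]$. Therefore
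\[
\|w(t)\|^2=\langle w(2t),g\rangle\le\|g\|\sup_{t'}\|w(t')\| .
\]
The supremum is finite, so it is at most $\|g\|$. Thus $\langle w(t),g\rangle$ is maximal at $t=0$. Its derivative $\epsilon^{-2}\langle w(t),\mathcal Ag\rangle$ is continuous, because $|\cL g_0|\le C\langle v\rangle^\gamma M$. It follows that $\langle\mathcal Ag,g\rangle\le0$, that is,
\[
\int(1+\epsilon u)\,\phi^2\,\ell\,d\pi\ge0,\qquad\ell(z)=-\langle\cL g_0,g_0\rangle_{L^2_v}.
\]
By B1 and B2, $\ell$ lies between two positive constants.

The same inequality holds for $-u$, and $\phi$ was an arbitrary polynomial. By polarization,
\[
\Big|\int\epsilon u\,\phi\,\tilde\phi\,\ell\,d\pi\Big|\le\|\phi\|_{L^2(\ell\pi)}\|\tilde\phi\|_{L^2(\ell\pi)}
\]
for all polynomials $\phi,\tilde\phi$. Taking $\tilde\phi=u\phi$ gives $\|\epsilon u\phi\|_{L^2(\ell\pi)}\le\|\phi\|_{L^2(\ell\pi)}$. By induction, the powers $(\epsilon u)^j$ are bounded in $L^2(\ell\pi)$. Hence $|\epsilon u|\le1$ on $\supp\pi$. By homogeneity, $\sup_{\supp\pi}|u|\le C\|u\|_q$ for all polynomials, and Lemma \ref{alg} gives $\Theta_q<\infty$.
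\end{proof}

Part (ii) and the counterexample both follow from an exact formula. Let $\zeta=v_1+iv_2$ and $c_0=\int g_0M\zeta^2\,dv>0$.

\begin{lemma}\label{mom}
For the Maxwell kernel and $h_{in}=u(z)g_0(v)$ with $u\in L^2(\pi)$, the solution of \eqref{sg} satisfies, as long as it exists,
\begin{equation}\label{m4}
\int h^K(t)\,M\zeta^4\,dv=3c_0^2\,\epsilon\,\big(e^{-7t/(8\epsilon^2)}-e^{-t/\epsilon^2}\big)\,P_K\big((P_Ku)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness $h^K$ does not depend on $x$. So $f^K=\cM+\epsilon Mh^K$ solves $\epsilon^2\partial_tf^K=P_K\mathcal Q(f^K,f^K)$. Let $m_j=\int f^K\zeta^j\,dv$.

For $k\ge1$ the function $(\sigma_1+i\sigma_2)^k$ has mean zero on the sphere. So the $\sigma$-average of $\zeta(v')^j$ is $2^{-j}(\zeta+\zeta_*)^j$, and the weak form of $\mathcal Q$ gives
\[
\epsilon^2\dot m_j=P_K\Big(2^{-j}\sum_{k=0}^j\binom jkm_km_{j-k}-m_0m_j\Big).
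\]
Initially $m_0=1$, $m_1=m_4=0$ and $m_2=\epsilon c_0P_Ku$. The moments $m_0$ and $m_1$ are conserved. Therefore
\[
\epsilon^2\dot m_2=-\tfrac12m_2,\qquad\epsilon^2\dot m_4=-\tfrac78m_4+\tfrac38P_K(m_2^2).
\]
Solving these equations and using $m_4=\epsilon\int h^KM\zeta^4\,dv$ gives \eqref{m4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec} (ii)]
Let $u$ be a polynomial with $\|ug_0\|_{X_q}=\eta$, and take $K$ so large that $u,u^2\in V_K$. Then \eqref{m4} at $t=t_0$ bounds $\|u^2\|_q$ by a constant. By homogeneity, $\|u^2\|_q\le C\|u\|_q^2$ for all polynomials. Iterating, $\|u^{2^j}\|_0\le\|u^{2^j}\|_q\le C^{2^j-1}\|u\|_q^{2^j}$. Taking $2^j$-th roots and letting $j\to\infty$ gives $\sup_{\supp\pi}|u|\le C\|u\|_q$. Now apply Lemma \ref{alg}.
\end{proof}

\subsection{Divergence of the Hermite Chaos Approximation}

Theorem \ref{nec} leaves open the possibility that, for unbounded $z$, the method converges for each fixed smooth and bounded datum. This is also false.

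Let $z$ be a standard Gaussian variable, and take the Maxwell kernel. Let $h_{in}=\delta\,u(z)g_0(v)$, with $u$ real and bounded. For all sufficiently small $\delta>0$ we have $f_{in}>0$. By Proposition \ref{nonl}, the exact solution is then global, and $\sup_z\|h(t,z)\|_X\le C\delta e^{-\tau t}$. Fix such a $\delta$ and any $t>0$, and put
\[
\mathrm{err}_K=\|h(t)-h^K(t)\|_{L^2_{x,v}L^2(\pi)},
\]
with $\mathrm{err}_K=\infty$ if $h^K$ has blown up by time $t$.

\begin{theorem}\label{gauss}
\emph{(i)} If $u(z)=e^{-2z^2}$, then $\mathrm{err}_K\ge cK^{-2}(6/5)^K-C$ for all $K$, where $c,C>0$ do not depend on $K$.

\emph{(ii)} If $u$ does not agree almost everywhere with an entire function, then $\limsup_{K\to\infty}\mathrm{err}_K^{1/K}\ge3/2$.
\end{theorem}

\begin{proof}
By Lemma \ref{mom} and the Cauchy--Schwarz inequality in $v$,
\[
\mathrm{err}_K\ge c\,\|P_K(U^2)\|_0-C,\qquad U=P_Ku .
\]
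Let $\mathsf H_j$ be the orthonormal Hermite polynomial of degree $j$. Its leading coefficient is $(j!)^{-1/2}$. Write $u=\sum_ju_j\mathsf H_j$. Let $j<K$ be the degree of $U$, and let $m=\lfloor j/2\rfloor$. Since $\mathsf H_m^2\in V_K$,
\[
\|P_K(U^2)\|_0\ge\frac{\langle U^2,\mathsf H_m^2\rangle}{\|\mathsf H_m^2\|_0}=\frac{\|U\mathsf H_m\|_0^2}{\|\mathsf H_m\|_{L^4}^2}.
\]
Comparing leading coefficients, the component of $U\mathsf H_m$ along $\mathsf H_{j+m}$ is $u_j\binom{j+m}m^{1/2}$. Nelson's hypercontractive inequality \cite{Ne} gives $\|\mathsf H_m\|_{L^4}\le3^{m/2}$. Also
\[
\binom{j+m}m\ge\binom{3m}m\ge\frac{(27/4)^m}{3m+1},
\]
because $\binom{3m}m4^m$ is the largest term in the binomial expansion of $(1+2)^{3m}$. Therefore
\begin{equation}\label{low}
\|P_K(U^2)\|_0\ge\frac{u_j^2}{3m+1}\Big(\frac32\Big)^{2m}.
\end{equation}

For $u=e^{-2z^2}$ we have $\int u\,e^{\xi z-\xi^2/2}\,d\pi=5^{-1/2}e^{-2\xi^2/5}$. By the generating function of the Hermite polynomials, the odd coefficients of $u$ vanish and
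\[
u_{2m}^2=\frac15\Big(\frac45\Big)^{2m}4^{-m}\binom{2m}m\ge\frac1{5(2m+1)}\Big(\frac45\Big)^{2m}.
\]
Thus $j=2m\ge K-2$, and \eqref{low} proves (i).

By Mehler's formula, $\sum_j\rho^j|\mathsf H_j(z)|^2$ converges locally uniformly on $\mathbb C$ for every $\rho\in(0,1)$. So $u$ agrees almost everywhere with an entire function if $\limsup|u_j|^{1/j}<1$. In case (ii) we must therefore have $\limsup|u_j|^{1/j}=1$. Applying \eqref{low} with $K=j+1$ along a subsequence proves (ii).
\end{proof}

\begin{remark}
In (i) the datum is a Schwartz function of $z$ with geometrically decaying gPC coefficients, and $\PG h_{in}=0$. For any given $q$ and $r$, both $\sup_KE^K(0)$ and the norm of $h_{in}$ in $C^r_zH^s_{x,v}$ are as small as we wish. The mean of the right side of \eqref{m4} stays bounded as $K\to\infty$. So it is the computed variance of a fourth velocity moment that diverges.
\end{remark}

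\section{Conclusion}\label{concl}

For the cutoff Boltzmann equation with hard potentials or Maxwell molecules near equilibrium, uniform stability of the gPC-SG method in the energy $E^K$ is decided by the law of $z$ alone, through the condition $\Theta_q<\infty$. The kernel needs only an upper bound, a spectral gap for each $z$, and regularity in $z$. Under this condition the method is quasi-optimal, uniformly in $\epsilon$, $K$ and $t$. Without it, geometric convergence survives for analytic inputs and a large class of compactly supported laws, but the method can diverge for Gaussian inputs.

Some questions are not settled here. Instability is proved for every admissible kernel, but divergence for a fixed datum only for the Maxwell kernel. We do not know whether the threshold $r>\nu$ in Theorem \ref{large}(a) is optimal. Soft potentials, kernels without cutoff, and a random exponent $\gamma$ are not covered.

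\end{document}
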